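\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\val}{\mathrm{val}}

\title[Canonical equivalence relations on the Henson graphs]{Canonical equivalence relations on the Henson graphs and a canonization theorem for colored trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an Erd\H{o}s--Rado canonization theorem, in every finite dimension, for the Henson graphs and for all other limits of finitely constrained binary free amalgamation classes. The proof combines a version of Milliken's theorem in which levels carry colors with a classification of the invariant equivalence relations on such trees.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about partitions of the Henson graphs into arbitrarily many pieces. For $n\geq 3$, the \emph{Henson graph} $\m{H}_n$ is the countable homogeneous graph whose finite induced subgraphs are the graphs with no clique on $n$ vertices \cite{Hen}. It belongs to a wider family. Fix a finite language of unary and binary relation symbols. Two distinct vertices of a structure are \emph{adjacent} if some binary relation holds between them, in either order. A structure is \emph{irreducible} if its vertices are pairwise adjacent. Given a finite set $\F$ of finite irreducible structures, the finite structures that embed no member of $\F$ form a free amalgamation class $\K$. We assume that $\K$ has a nonempty member and write $\m{M}$ for its Fra\"iss\'e limit. Besides the Henson graphs, this covers the infinite set, the random graph, and the generic directed graphs omitting finitely many tournaments.

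We consider the following question. Given $d\geq 1$, find an explicit finite list of equivalence relations on $\m{M}^d$ such that, for every equivalence relation $E$ on $\m{M}^d$, there is an embedding $f:\m{M}\to\m{M}$ for which the relation $f(\bar x)\,E\,f(\bar y)$ is on the list. The members of such a list are called \emph{canonical}.

For the infinite set, the answer is the theorem of Erd\H{o}s and Rado \cite{ER}: on increasing $d$-tuples, the canonical relations are those of agreeing on a fixed set of coordinates. For the rationals, where the case of finitely many classes is due to Devlin \cite{Dev}, the question was answered by Vuksanovic \cite{Vu1}. He then answered it for the random graph \cite{Vu2}. Both structures can be analyzed with Milliken's theorem on trees \cite{Mi}.

For the Henson graphs, Milliken's theorem does not apply directly, and even the case of finitely many classes took a long time. Komj\'ath and R\"odl \cite{KR} for $n=3$, and El-Zahar and Sauer \cite{ES} in general, proved that $\m{H}_n$ is \emph{indivisible}: every finite partition of its vertices has a class containing a copy of $\m{H}_n$. Dobrinen \cite{Do1,Do2} proved that its big Ramsey degrees are finite. Zucker \cite{Zu} extended this to every $\m{M}$ as above, and the degrees were determined in \cite{BE}.

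With no bound on the number of classes, there are theorems that produce finite copies, such as \cite{PV} for graphs and hypergraphs and \cite{SW} for vertices in free amalgamation classes. To our knowledge, the canonical relations on $\m{H}_n^d$ have not been identified. The theorems on finitely many classes, applied to $2d$-tuples, make $E$ depend only on the relative position of two tuples. They do not say which relations of this kind are transitive, and that is the problem solved here.

In Section \ref{s:env} we construct a tree from an enumeration $v_0,v_1,\ldots$ of $\m{M}$. Every $\bar x\in\m{M}^d$ generates a finite subtree, its \emph{envelope}. The type of the envelope, with the positions of the entries of $\bar x$ marked, is the \emph{shape} of $\bar x$. For each $d$ there are finitely many shapes. If $\bar x$ has shape $\tau$ and $R$ is a subtree of $\tau$, we write $R(\bar x)$ for the corresponding subtree of the envelope of $\bar x$. Our main result says that these subtrees play the role of the sets of coordinates of Erd\H{o}s and Rado.

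\begin{thm}\label{t:main}
Let $E$ be an equivalence relation on $\m{M}^d$. There are an embedding $f:\m{M}\to\m{M}$, an equivalence relation $\approx$ on the shapes, and a subtree $R_\tau$ of each shape $\tau$ such that, for all $\bar x$ of shape $\tau$ and $\bar y$ of shape $\tau'$,
\[ f(\bar x)\,E\,f(\bar y)\quad\text{iff}\quad \tau\approx\tau'\ \text{ and }\ R_\tau(\bar x)=R_{\tau'}(\bar y). \]
\end{thm}

For vertices of the Henson graphs we also find the shortest list. For $k\geq1$, let $m_k(v_j)$ be the least $m<j$, if there is one, such that the neighbors of $v_j$ among $v_0,\ldots,v_m$ contain a clique on $k$ vertices. Put $x\sim_k y$ if $x=y$, or if $m_k(x)$ and $m_k(y)$ have a common value $m$ and $x,y$ have the same neighbors among $v_0,\ldots,v_m$. Let $\sim_0$ be the relation with one class. Note that $\sim_{n-1}$ is equality on $\m{H}_n$.

\begin{thm}\label{t:vertex}
For every equivalence relation $E$ on $\m{H}_n$ there are a copy $\m{N}\subset\m{H}_n$ of $\m{H}_n$, an embedding $f:\m{N}\to\m{H}_n$ and $k<n$ such that $f(x)\,E\,f(y)$ iff $x\sim_k y$. None of these $n$ relations can be omitted: for $k\neq l$, no copy of $\m{H}_n$ equipped with $\sim_k$ is isomorphic to a copy equipped with $\sim_l$.
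\end{thm}

For example, the triangle-free Henson graph has three canonical vertex partitions: the two trivial ones, and the partition according to the first neighbor.

One step of the proof resembles the colored version of Milliken's theorem of Laflamme, Nguyen Van Th\'e and Sauer \cite{LNS}. There the levels of a tree carry colors, only finite subtrees with the same sequence of colors are compared, and they are made homogeneous inside a subtree that retains the whole color sequence. Here the color of a level says how a vertex is attached to the lower levels. The resulting partition theorem (Theorem \ref{t:ramsey}) is in substance Zucker's theorem on coding trees \cite{Zu}, and we give a short proof of the form we need. The notions of age class and envelope, and the construction in Section \ref{s:env}, are adapted from \cite{Do1,Zu,BE}. The new ingredient is Theorem \ref{t:inv}, which classifies the invariant equivalence relations on colored trees. As in the classical argument, its proof moves one piece of a configuration while the rest stays fixed. The piece is now a node or a colored level, and it must be moved without changing which forbidden structures can appear above it.

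Here is the plan. Section \ref{s:trees} defines colored trees and shows that they can be amalgamated. Section \ref{s:env} attaches such a tree to $\m{M}$. Section \ref{s:can} states Theorems \ref{t:ramsey} and \ref{t:inv} and derives Theorems \ref{t:main} and \ref{t:vertex} from them. Sections \ref{s:mil} and \ref{s:inv} prove Theorems \ref{t:ramsey} and \ref{t:inv}.

\section{Colored trees}\label{s:trees}

In this section we set up the trees on which the rest of the paper works. We use throughout that a finite structure is in $\K$ iff its irreducible substructures are.

For distinct vertices $a,b$, let $r(a,b)$ record which binary relations hold of $(a,b)$ and of $(b,a)$. It ranges over a finite set $\Sigma$ of \emph{values}, where $0$ stands for non-adjacency. A \emph{node over} $A$ is a function $A\to\Sigma$. The node of a vertex $y\notin A$ is $a\mapsto r(a,y)$.

Let $A\in\K$ and let $\bar t=(t_i)$ be a finite family of nodes over $A$. If $Z$ is a finite structure whose points are labeled by indices of the family, let $A\oplus Z$ be the structure on the disjoint union in which each point labeled $i$ has node $t_i$ over $A$. The \emph{age class} of $\bar t$ consists of those $Z$ for which $A\oplus Z\in\K$. The \emph{state} of $\bar t$ consists of its age class and the set of pairs $(i,j)$ with $t_i=t_j$. It determines the state of every subfamily, with repetitions allowed.

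If $A\subset A'\in\K$ and $\bar t$ is a family of nodes over $A'$, we say that $A'\smallsetminus A$ is \emph{neutral} for $\bar t$ when $\bar t$ has the same state as its restriction to $A$. Adding vertices can only shrink the age class and destroy equalities. So several vertices are neutral together iff they are neutral one after the other.

\begin{lemma}\label{l:basic}
Let $A\in\K$.
\begin{enumerate}
\item Add to $A$ a vertex $a$ with node $t$, and extend nodes $t_1,\ldots,t_k$ over $A$ by values $\sigma_1,\ldots,\sigma_k$ at $a$. Given these values and the one-point structure of $a$, the state of $(t,t_1,\ldots,t_k)$ determines whether $A\cup\{a\}\in\K$ and, if so, the state of the extended family.
\item Suppose that $A'\smallsetminus A$ is neutral for $\bar t$. It remains neutral if we add to $\bar t$ nodes each of which either occurs in $\bar t$, or vanishes on $A'\smallsetminus A$ and differs on $A$ from every $t_i$ that does not vanish there.
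\item Let $t$ be a node over $A$ and $a_0\in A$. Add a vertex $m$ with zero node and with the one-point structure of $a_0$, and extend $t$ by the value $t(a_0)$. Then $m$ is neutral for $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Regard $a$ as a point labeled by $t$. A labeled structure $Z$ is in the new age class iff $Z\cup\{a\}$, with $a$ joined to the points labeled $i$ by $\sigma_i$, is in the old one.

(2) No equality is destroyed. An irreducible subset of $A'\oplus Z$ that meets $A'\smallsetminus A$ contains no point labeled by a node vanishing there. So it involves only nodes of $\bar t$.

(3) An irreducible subset containing $m$ lies in $\{m\}\cup Z$, which is isomorphic to $\{a_0\}\cup Z$.
\end{proof}

A \emph{tree} $T$ consists of a linearly ordered structure $L_T\in\K$, whose vertices are the \emph{levels}, and of a set $T(a)$ of nodes over $\{b\in L_T:b<a\}$ for each level $a$. We require that $T(a)$ contain the zero node, the node of $a$ itself, and the restrictions of the nodes at higher levels. The \emph{color} of a level is its one-point structure together with its node. Thus the sequence of colors is the same thing as the ordered structure $L_T$. A level is \emph{neutral} for some nodes at higher levels if adding it to the lower levels is neutral for their restrictions.

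A \emph{subtree} $S$ of $T$ consists of a set $L_S\subset L_T$, possibly empty, and of sets $S(a)\subset T(a)$ for $a\in L_S$, such that:
\begin{itemize}
\item $S(a)$ contains the zero node, the node of $a$, and the restrictions of the higher nodes of $S$;
\item every level $a\notin L_S$ is neutral for $S(b)$, where $b$ is the least level of $S$ above $a$, if there is one.
\end{itemize}
The \emph{type} $[S]$ is the tree obtained by restricting all nodes of $S$ to $L_S$. There is at most one isomorphism between two trees, so we may speak of corresponding levels and nodes in subtrees of the same type. When $[S]$ is isomorphic to $T'$, we also say that $T'$ is a subtree of $T$.

\begin{lemma}\label{l:sub}
Let $S$ be a subtree of $T$.
\begin{enumerate}
\item For $b\in L_S$, the family $S(b)$ has the same state in $T$ as in $[S]$. In particular, its members are distinct on $L_S$.
\item The subtrees of $T$ contained in $S$ correspond to the subtrees of $[S]$.
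\item Every set of levels of $T$, together with any nodes at those levels, is contained in a least subtree, called its \emph{envelope}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $b$. Let $a$ be the preceding level of $S$. The node of $a$ and the restrictions of the members of $S(b)$ lie in $S(a)$. By Lemma \ref{l:basic}(1), the two states agree just above $a$. The levels of $T$ between $a$ and $b$ are neutral. If $b$ is the first level of $S$, start instead from the empty structure.

(2) A level outside $L_S$ is neutral for all higher nodes of $S$. By (1) and Lemma \ref{l:basic}(1), a level of $S$ is neutral for given higher nodes of $S$ in $T$ iff it is so in $[S]$.

(3) Go down through the levels. Retain a level if it is prescribed, or if it is not neutral for the nodes retained above it. At a retained level, keep the prescribed nodes and those required by the definition. Every step is forced.
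\end{proof}

We will often enlarge a tree $T$ by inserting a level. To do so, we choose its color so that it forms a member of $\K$ with the lower levels. We then give a value at it to each node of the next level of $T$, in such a way that the new level is neutral for these nodes. Higher nodes, including the nodes of the higher levels themselves, inherit their value from their restriction. By Lemma \ref{l:basic}(1), applied going up, their states do not change and the ordered structure remains in $\K$. The result is a tree having $T$ as a subtree. We may also add nodes to a tree freely. In both cases the restrictions required by the definition are added without mention.

\begin{lemma}\label{l:amal}
If $C$ is a subtree of both $T_1$ and $T_2$, then $T_1$ and $T_2$ are subtrees of a common tree in which the two copies of $C$ coincide.
\end{lemma}

\begin{proof}
Let $C_k$ be the union of $C$ and the first $k$ levels of $T_2$, with all their nodes. This is an increasing sequence of subtrees from $C$ to $T_2$, so it is enough to treat one step. Thus we assume that $T_2$ differs from $C$ at a single level $b$.

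Let $a$ be the level preceding $b$ in $T_2$. Each node of $T_2(b)$ is a node of $C(a)$ followed by a value at $a$. It therefore determines a node over the levels of $T_1$ up to $a$. By Lemmas \ref{l:sub}(1) and \ref{l:basic}(1), this family has the same state in both trees. If there is no level $a$, the family consists of the empty node.

If $b\in L_C$, extend the nodes of $T_2(b)\smallsetminus C(b)$ by zeros up to $b$, and add them to $T_1$. They differ from the nodes of $C(b)$ at or below $a$. So the levels of $T_1$ between $a$ and $b$ remain neutral, by Lemma \ref{l:basic}(2).

If $b\notin L_C$, insert $b$ into $T_1$ immediately above $a$ (at the bottom, if there is no $a$), with the nodes just described. A node that agrees below $b$ with a node of the next level of $C$ receives the value at $b$ which the latter has in $T_2$. All other nodes receive $0$. By Lemma \ref{l:basic}(1) and (2), this insertion is neutral.

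In both cases the enlarged tree has $T_1$ and $T_2$ as subtrees, as required.
\end{proof}

\section{Envelopes in $\m{M}$}\label{s:env}

Let $Y$ be an ordered structure, finite or of order type $\omega$, whose finite substructures are in $\K$. The \emph{full tree} of $Y$ has levels $Y$ and contains all nodes. We consider only its finite subtrees, each of which lies in the full tree of a finite initial segment. A finite set $X\subset Y$ is \emph{closed} if every $y\notin X$ is neutral for the zero node together with the nodes of the members of $X$ above $y$. The envelope of a tuple of vertices has as levels the least closed set containing the tuple. Its nodes are the zero nodes and the restrictions of the nodes of these levels.

We now place $\m{M}$ inside an ordered structure $\m{Y}$ in which envelopes have bounded size. Fix $h\geq1$ bounding the sizes of the members of $\F$. The structure $\m{Y}$ is built in rounds, and round $m$ consists of finitely many \emph{blocks} followed by $v_m$. It has one block for each pair $(I,J)$, where:
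\begin{itemize}
\item $I$ is an irreducible subset of $\{v_0,\ldots,v_m\}$ with $v_m\in I$ and $|I|\leq h$;
\item $J$ is a nonempty set of nodes over $\{v_0,\ldots,v_m\}$.
\end{itemize}
This block is a new copy of $I$. It is related as $I$ is to those $v_j$, $j>m$, whose node over $\{v_0,\ldots,v_m\}$ lies in $J$. It is adjacent to no other vertex outside itself. The blocks of a round are listed by nondecreasing $|J|$.

Let $\pi:\m{Y}\to\m{M}$ fix $\m{M}$ and send each vertex of a block to its original. It preserves one-point structures and nonzero values of $r$, so it embeds every irreducible subset. Hence the finite substructures of $\m{Y}$ are in $\K$. The envelopes and shapes in Theorem \ref{t:main} are taken in the full tree of $\m{Y}$.

\begin{lemma}\label{l:bound}
The envelopes of the $d$-tuples from $\m{M}$ have a bounded number of levels. Hence there are finitely many shapes for each $d$.
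\end{lemma}

\begin{proof}
Let $X\subset\m{M}$ have at most $d$ elements. Call a level $y\notin X$ \emph{critical} if it is not neutral for the zero node together with the nodes of the members of $X$ above $y$.

We first show that no $v_m$ is critical. Let $J_0$ be the set of all nodes over $\{v_0,\ldots,v_m\}$. Two of the relevant nodes that differ at $v_m$ already differ on the block $(\{v_m\},J_0)$. Now suppose that a labeled structure $Z$ leaves the age class when $v_m$ is added. Then some copy $F$ of a member of $\F$ consists of points of $Z$ and of an irreducible set $I_0\subset\m{Y}$ with largest element $v_m$. Each point of $F\cap Z$ is labeled by a member of $X$ adjacent to all of $I_0$. That member is related in the same way to $\pi(I_0)$, and so to the block $(\pi(I_0),J_0)$. Thus $Z$ was already outside the age class below $v_m$, a contradiction.

An age class is determined by its members with at most $h$ points, so families of at most $d+1$ nodes have finitely many states. A state never recurs once it has changed. Therefore the number of critical levels is bounded in terms of $d$.

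Let $X^+$ be the union of $X$ and the blocks that contain a critical level. A vertex of a block is adjacent to nothing below its block. So it contributes only the zero node at the lower levels outside $X^+$. Hence $X^+$ is closed, and its size is bounded.
\end{proof}

\section{Canonical equivalence relations on $\m{M}$}\label{s:can}

In this section we prove Theorems \ref{t:main} and \ref{t:vertex}, assuming the next two results.

\begin{thm}\label{t:ramsey}
Let $\chi$ be a coloring of $\m{M}^e$ with finitely many colors. There is a function $\chi^*$, defined on the isomorphism types of pairs $(A,\bar a)$ with $A\in\K$ ordered and $\bar a\in A^e$, with the following property. For every $n$ and every ordered structure $Y$, finite or of order type $\omega$, whose finite substructures are in $\K$, there is an embedding $f:Y\to\m{M}$ such that
\[ \chi(f(\bar y))=\chi^*(X,\bar y) \]
whenever $X\subset Y$ is closed, $|X|\leq n$ and $\bar y\in X^e$.
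\end{thm}

For the second result, fix a set of labels and a tree $T_\tau$ for each label $\tau$. An \emph{object} in a tree $T$ is a pair $(\tau,S)$, where $S$ is a subtree of $T$ of type $T_\tau$. If $R$ is a subtree of $T_\tau$, we write $R(S)$ for the corresponding subtree of $S$.

An \emph{invariant relation} assigns to every tree an equivalence relation on its objects, subject to two conditions. The assignment is preserved by isomorphisms. Two objects contained in a subtree $T'$ of $T$ are related in $T$ iff they are related in $[T']$.

\begin{thm}\label{t:inv}
For every invariant relation there are an equivalence relation $\approx$ on the labels and subtrees $R_\tau$ of the trees $T_\tau$ such that, in every tree, $(\tau,S)$ and $(\tau',S')$ are related iff $\tau\approx\tau'$ and $R_\tau(S)=R_{\tau'}(S')$.
\end{thm}

\subsection{Tuples: proof of Theorem \ref{t:main}}

Color $(\bar x,\bar y)\in\m{M}^{2d}$ by $1$ if $\bar x\,E\,\bar y$, and by $0$ otherwise. Let $\chi^*$ be given by Theorem \ref{t:ramsey}. For $d$-tuples $\bar x,\bar y$ of levels of a tree $T$, put $\bar x\,E_T\,\bar y$ if $\chi^*(X,\bar x\bar y)=1$, where $X$ is the set of levels of the envelope of $\bar x\bar y$.

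Apply Theorem \ref{t:ramsey} with $Y=L_T$ and $n=|L_T|$. It shows that $E_T$ is the pullback of $E$ along an embedding, so $E_T$ is an equivalence relation. By Lemma \ref{l:sub}(2), the envelope of $\bar x\bar y$ can be computed in any subtree containing these tuples.

Take the shapes as labels. An object $(\tau,S)$ amounts to a tuple of levels of shape $\tau$ whose envelope is $S$. So the relations $E_T$ form an invariant relation, and Theorem \ref{t:inv} provides $\approx$ and the subtrees $R_\tau$.

Finally, apply Theorem \ref{t:ramsey} to $\m{Y}$, with $n$ the bound given by Lemma \ref{l:bound} for $2d$-tuples. We obtain an embedding $f:\m{Y}\to\m{M}$. For $\bar x,\bar y\in\m{M}^d$ we have $f(\bar x)\,E\,f(\bar y)$ iff $\bar x\,E_T\,\bar y$, where $T$ is the full tree of any finite initial segment containing them. The restriction of $f$ to $\m{M}$ is as required. \qed

\subsection{Vertices of $\m{H}_n$: the relations $\sim_k$ suffice}

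Let $\m{M}=\m{H}_n$ and $y\in\m{M}$. Over an initial segment of $\m{Y}$, the state of the node of $y$ and the zero node is determined by the size of the largest clique among the neighbors of $y$. So the critical levels for $\{y\}$ are the levels $\ell_1<\ell_2<\cdots$ at which this size reaches $1,2,\ldots$.

Using $\pi$, we see that $\ell_k$ does not occur before round $m=m_k(y)$. In that round the blocks with $|J|=1$ come first. Hence $\ell_k$ lies in a block $Z_k$ of round $m$ whose set $J$ consists of the node of $y$ over $\{v_0,\ldots,v_m\}$ alone. By the proof of Lemma \ref{l:bound}, the levels of the envelope of $y$ are $y$ itself and, for each $k$, some vertices of $Z_k$, of which the largest is $\ell_k$. By Lemma \ref{l:sub}, the shape of $y$ determines which of its levels are the $\ell_k$.

Apply Theorem \ref{t:main} with $d=1$. By indivisibility, there is a copy $\m{N}$ of $\m{H}_n$ all of whose vertices have the same shape $\tau$. On $\m{N}$ we have $f(x)\,E\,f(y)$ iff $R_\tau(x)=R_\tau(y)$. There are three cases.

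\begin{enumerate}
\item If $R_\tau$ is empty, this relation is $\sim_0$.
\item If the top level of $R_\tau(y)$ is $y$, it is $\sim_{n-1}$.
\item Suppose that the top level lies in $Z_k$. If $R_\tau(x)=R_\tau(y)$, then $x$ and $y$ have the same block $Z_k$, so $x\sim_k y$. Conversely, if $x\sim_k y$, then their nodes agree on all of $\m{Y}$ up to the end of $Z_k$. Their envelopes then agree up to $\ell_k$, and so $R_\tau(x)=R_\tau(y)$.
\end{enumerate}

\subsection{Vertices of $\m{H}_n$: the relations $\sim_k$ are distinct}

Let $\m{N}$ be any copy of $\m{H}_n$ and let $k\leq n-2$. The members of a $\sim_k$-class with more than one element are all adjacent to a common clique on $k$ vertices. So no class contains a clique on $n-k$ vertices.

Now take a clique on $k$ vertices in $\m{N}$. Its common neighborhood in $\m{N}$ is a copy of $\m{H}_{n-k}$, or an infinite independent set if $k=n-2$. This neighborhood meets only finitely many $\sim_k$-classes. Indeed, for $k\geq 1$ the function $m_k$ is defined and bounded on all but finitely many of its vertices. By indivisibility, or the pigeonhole principle, some class is infinite in $\m{N}$ and contains a clique on $n-k-1$ vertices of $\m{N}$.

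The largest size of a clique inside a class therefore distinguishes $\sim_0,\ldots,\sim_{n-2}$ from one another. The existence of an infinite class distinguishes them from equality. This completes the proof of Theorem \ref{t:vertex}. \qed

\subsection{Comments}

When the language is empty, every finite set is closed and subtrees are just sets of levels. Theorem \ref{t:main} is then the theorem of Erd\H{o}s and Rado. In general, different choices of the $R_\tau$ may give the same relation on a suitable copy of $\m{M}$, and some shapes may be avoidable. Outside the case treated in Theorem \ref{t:vertex}, we do not determine a shortest list.

\section{A colored version of Milliken's theorem for $\K$}\label{s:mil}

This section proves Theorem \ref{t:ramsey}. We build an ordered structure in which each level of $Y$ appears several times with its color, separated by neutral levels. The neutral levels are encoded as letters, which resemble the boring extensions of \cite{BS}. They are chosen by the ultrafilter method for variable words \cite{BBH}.

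A \emph{letter} is a triple $(C,C',\varphi)$ with the following properties. The structure $C'\in\K$ is ordered, and $C$ is $C'$ without its last vertex. The function $\varphi$ assigns a value to every node over $C$. The last vertex is neutral for the family of all nodes $t^\frown\varphi(t)$. Let $\Lambda$ be the countable set of letters.

A letter acts on a finite ordered structure $B$, and on the nodes over it, as follows. If $C$ is not an initial segment of $B$, nothing changes. Otherwise we append a vertex that forms a copy of $C'$ with $C$ and is not adjacent to $B\smallsetminus C$, and each node $t$ receives the value $\varphi(t\upharpoonright C)$. An irreducible set containing the new vertex avoids $B\smallsetminus C$. So if $B\in\K$, the result is in $\K$, and the new age class of a family is the intersection of its age classes over $B$ and over $C'$. The latter equals its age class over $C$. Thus \emph{letters do not change states}.

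Let $\xi$ be a variable, and let $W$ be the set of words over $\Lambda\cup\{\xi\}$ in which $\xi$ occurs. For $w\in W$ and $\lambda\in\Lambda$, let $w(\lambda)\in\Lambda^*$ be the result of substituting $\lambda$ for $\xi$.

\begin{lemma}\label{l:uf}
There are an idempotent ultrafilter $p$ on $\Lambda^*$ and an ultrafilter $q$ on $W$ such that every map $w\mapsto w(\lambda)$ sends $q$ to $p$.
\end{lemma}

\begin{proof}
This is standard; see \cite{HS} for the facts on minimal idempotents. Take a minimal idempotent $p$ of $\beta\Lambda^*$, and a minimal idempotent $q\leq p$ of $\beta(\Lambda\cup\{\xi\})^*$. Since $W$ is a two-sided ideal, $W\in q$. Substitution of $\lambda$ extends to a homomorphism onto $\beta\Lambda^*$ that fixes $p$. It sends $q$ to an idempotent below $p$, which must be $p$.
\end{proof}

For every finite ordered $B\in\K$, fix an embedding $\iota_B:B\to\m{M}$, in such a way that $\iota_B$ extends $\iota_C$ whenever $C$ is an initial segment of $B$. This is possible by homogeneity.

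\subsection{Definition of $\chi^*$}

Fix $A=\{a_1<\cdots<a_k\}$ and $\bar a\in A^e$. A \emph{position of height} $j\leq k$ is a tuple
\[ s=(B,b_1,\ldots,b_j,t_{j+1},\ldots,t_k), \]
where $B$ is a finite ordered structure, the $b_i$ are vertices of $B$, and the $t_i$ are nodes over $B$. Words $u\in\Lambda^*$ act on positions letter by letter, and we write $s\cdot u$ for the result.

If $j<k$ and $w\in W$, define a position $s*w$ of height $j+1$ by reading $w$ from left to right. Letters act as before. At each occurrence of $\xi$, append a vertex with the one-point structure of $a_{j+1}$, whose node is the node $t_{j+1}$ of $s$ followed by zeros. At this vertex, give each $t_i$ with $i>j+1$ the value $r(a_{j+1},a_i)$. The first vertex appended in this way is $b_{j+1}$, and $t_{j+1}$ is then dropped from the position.

For $s$ of height $k$, let $\val(s)$ be the $\chi$-color of the image of $\bar a$ under $a_i\mapsto\iota_B(b_i)$. If $B\notin\K$, let it be a fixed color. For smaller heights, define by downward induction
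\[ \val(s)=\lim_{u\to p}\ \lim_{w\to q}\ \val\bigl((s\cdot u)*w\bigr). \]
Since $p$ is idempotent, Lemma \ref{l:uf} gives, for $s$ of height less than $k$ and $\lambda\in\Lambda$,
\begin{equation}\label{e:val}
\lim_{u\to p}\val(s\cdot u)=\val(s),\qquad \lim_{w\to q}\val\bigl(s\cdot w(\lambda)\bigr)=\val(s).
\end{equation}
Let $\chi^*(A,\bar a)$ be the value of the position with $B=\emptyset$.

\subsection{Construction of the embedding}

Write $Y=\{y_0<y_1<\cdots\}$. We construct ordered structures $B_m\in\K$, each an initial segment of the next, vertices $b_0,\ldots,b_{m-1}\in B_m$, and a node $\theta_m(y)$ over $B_m$ for every $y\geq y_m$. They will satisfy:
\begin{enumerate}
\item[(i)] the map $y_i\mapsto b_i$ is an embedding, and $\theta_m(y)(b_i)=r(y_i,y)$;
\item[(ii)] for every finite family of vertices $y\geq y_m$, the nodes $\theta_m(y)$ have the same state as the nodes of these vertices over $\{y_0,\ldots,y_{m-1}\}$.
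\end{enumerate}
We start with $B_0=\emptyset$.

Stage $m$ uses two words $u\in\Lambda^*$ and $w\in W$, to be chosen below. First apply $u$, obtaining a structure $B'$ and nodes $\theta'(y)$. Then read $w$. At each occurrence of $\xi$, append a vertex with the one-point structure of $y_m$, whose node is $\theta'(y_m)$ followed by zeros, and give the node of each $y>y_m$ the value $r(y_m,y)$. The first of these vertices is $b_m$.

Condition (i) is clearly preserved. For (ii), let $B''$ be $B'$ with one such vertex appended. By Lemma \ref{l:basic}(1), we have $B''\in\K$, and the states over $B''$ are the states over $\{y_0,\ldots,y_m\}$. Each occurrence of $\xi$ intersects the current age class with the age class over $B''$, and separates the nodes with different values $r(y_m,y)$. Letters change nothing. So $B_{m+1}\in\K$ and (ii) holds, whatever $u$ and $w$ are.

Now let $X\subset Y$ be closed with $|X|\leq n$, and let $\bar y\in X^e$. Suppose that $X$ has a member $\geq y_m$. We have a position $s_m$ for $(X,\bar y)$, formed by $B_m$, the $b_i$ with $y_i\in X$ and $i<m$, and the $\theta_m(y)$ for the other members $y$ of $X$.

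If $y_m\in X$, then $s_{m+1}=(s_m\cdot u)*w$.

If $y_m\notin X$, then $y_m$ is neutral for the higher members of $X$. Put $\varphi(\theta'(y))=r(y_m,y)$ for these members, and let $\varphi$ vanish on all other nodes over $B'$. By (ii) and Lemma \ref{l:basic}(1) and (2), the function $\varphi$ is well defined and $\lambda=(B',B'',\varphi)$ is a letter. It does not depend on $w$, and $s_{m+1}=s_m\cdot u\cdot w(\lambda)$.

As $X$ and $\bar y$ vary, only finitely many types $(X,\bar y)$ and finitely many positions $s_m$ occur. By \eqref{e:val} and the definition of $\val$, we can choose $u$ such that, for all of them,
\[ \val(s_m\cdot u)=\val(s_m)=\lim_{w\to q}\val\bigl((s_m\cdot u)*w\bigr). \]
Once $u$ is fixed, finitely many letters $\lambda$ occur. Using \eqref{e:val} again, we can choose $w$ such that $\val(s_{m+1})=\val(s_m)$ in all cases.

Put $f(y_i)=\iota_{B_{i+1}}(b_i)$. This is an embedding by (i). The first position for $(X,\bar y)$ has value $\chi^*(X,\bar y)$, and the last one has value $\chi(f(\bar y))$. These values are equal, which proves Theorem \ref{t:ramsey}. \qed

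\section{Invariant relations on colored trees}\label{s:inv}

It remains to prove Theorem \ref{t:inv}. We show that if two different subtrees are related, then some node or level of one of them has no influence on the relation.

\subsection{Doubling a node or a level}

Let $Q$ be a subtree of a tree $U$, and let $b$ be a level of $Q$ with node $c$. The \emph{upper nodes} are the nodes at the next level of $Q$. If $b$ is the top level of $Q$, the only upper node is the zero node. Let $N\subset Q(b)$ be the set of restrictions of the upper nodes. We define two kinds of \emph{removable features}.
\begin{enumerate}
\item[(A)] A node $\nu\in Q(b)$ is removable if $\nu\notin N\cup\{c\}$.
\item[(B)] The level $b$ is removable if $Q(b)=N\cup\{c\}$ and $b$ is neutral for the upper nodes. In this case we put $\nu=c$.
\end{enumerate}
Deleting a removable feature leaves a subtree $Q^-$. By Lemma \ref{l:sub}, removability depends only on the type of $Q$.

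Fix a removable feature, and let $a$ be the level of $Q$ preceding $b$, if there is one. We enlarge $U$ to a tree $U^+$ containing a second subtree $Q^*$ of the type of $Q$, with $(Q^*)^-=Q^-$.

Suppose first that $\nu\notin N$. Then $\nu$ is not the zero node, so by Lemma \ref{l:sub}(1) it is nonzero at some level of $Q$. Let $a_0$ be the least such level. Insert anywhere between $a$ and $b$ a new level $m$, the \emph{marker}. It has the one-point structure of $a_0$ and zero node, and all old nodes take the value $0$ at $m$. Let $\nu^*$ agree with $\nu$ below $m$, take the value $\nu(a_0)$ at $m$, and vanish above $m$.

If $\nu\in N$, which can happen only in case (B), we use no marker. We let $\nu^*$ be the upper node extending $\nu$, which is unique by neutrality.

In case (A), let $\bar t$ be the family $Q(b)$ with $\nu$ replaced by $\nu^*$. In case (B), let $\bar t$ consist of the upper nodes and $\nu^*$. We claim:
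\begin{enumerate}
\item[$(*)$] In case (A), all levels strictly between $a$ and $b$ are neutral for $\bar t$. In case (B), the same holds for all levels strictly between $a$ and the next level of $Q$ above $b$.
\end{enumerate}
Here a bound that does not exist imposes no restriction. If there is no marker, $(*)$ holds because $Q^-$ is a subtree. Otherwise, the levels below $m$ are neutral because $Q$ is a subtree. The marker is neutral by Lemma \ref{l:basic}(3) and (2), since $\nu$ differs from the other members of $\bar t$ at or below $a$. The levels above $m$ are neutral for those other members because $Q^-$ is a subtree. They remain neutral with $\nu^*$ by Lemma \ref{l:basic}(2), since $\nu^*$ vanishes there and differs from the others at $m$. This proves $(*)$.

In case (A), add $\nu^*$ as a node at level $b$, and let $Q^*$ be $Q^-$ together with this node.

In case (B), insert a new level $b^*$ anywhere above $b$ and below the next level of $Q$. It has the one-point structure of $b$, and its node is the restriction of $\nu^*$. Each upper node repeats at $b^*$ its value at $b$. Any other node takes the value of an upper node with which it agrees below $b^*$, or $0$ if there is none. By $(*)$, the state of $\bar t$ just below $b^*$ is its state just above $a$. This is also the state of the upper nodes and $c$ just below $b$. By Lemma \ref{l:basic}(1), the level $b^*$ therefore forms a member of $\K$ with the lower levels and is neutral for the upper nodes, as $b$ is. By Lemma \ref{l:basic}(2), it is neutral for all old nodes. Let $Q^*$ be $Q^-$ together with the level $b^*$, carrying the restrictions of $\bar t$.

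In both cases $U$ is a subtree of the resulting tree $U^+$. By $(*)$, the set $Q^*$ is a subtree of $U^+$, and it has the type of $Q$. We call $Q^*$ a \emph{twin} of $Q$.

\begin{lemma}\label{l:twin}
The type of the envelope of $Q\cup Q^*$, with its two distinguished subtrees $Q$ and $Q^*$, depends only on the type of $Q$ and the chosen feature.
\end{lemma}

\begin{proof}
The levels of the envelope include those of $Q$, the level $b^*$ in case (B), and the marker if there is one, since it separates $\nu$ from $\nu^*$. We check that there are no others.

Between $m$ and $b$ the relevant nodes are those of $Q(b)$ and $\nu^*$, and Lemma \ref{l:basic}(2) applies as in the proof of $(*)$. Between $b$ and $b^*$ they are those of $\bar t$, and $(*)$ applies. Everywhere else the relevant nodes are restrictions of nodes of $Q$, which is a subtree.

The colors of the retained levels, and the values of all retained nodes at these levels, were specified in terms of the type of $Q$ and the feature alone.
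\end{proof}

\begin{lemma}\label{l:key}
Suppose that an invariant relation relates $(\tau,P)$ and $(\tau',P')$, where $P\neq P'$. Then, after exchanging the two objects if necessary, $T_\tau$ has a removable feature with the following property. In every tree, objects $(\tau,Q)$ and $(\tau,Q')$ with $Q^-=Q'^-$ are related.
\end{lemma}

\begin{proof}
Let $b$ be the highest level at which $P$ and $P'$ differ. We may assume that $b\in L_P$, and that either $b\notin L_{P'}$ or $P(b)\not\subset P'(b)$. Above $b$ the two subtrees coincide. Define $c$ and $N$ for $P$ as before. Put $N'=P'(b)$ if $b\in L_{P'}$, and $N'=N$ otherwise. In both cases $N\subset N'$.

By invariance, we may assume that the ambient tree $T$ is the type of the envelope of $P\cup P'$. Then $T$ coincides with $P$ above $b$, and $T(b)=P(b)\cup N'$.

If some $\nu\in P(b)$ lies outside $N'\cup\{c\}$, it is a removable node of $P$, and we choose this feature. This is always the case when $b\in L_{P'}$, since then $c\in N'$. Otherwise $b\notin L_{P'}$ and $P(b)=N\cup\{c\}$. As $P'$ is a subtree, $b$ is neutral for the upper nodes. So the level $b$ is removable, and we choose this feature.

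Form a twin $P^*$ of $P$ in a tree $T^+$, placing the marker immediately below $b$, and $b^*$ immediately above $b$, when they are used. Define $T^*$ as follows. In case (A), replace the node $\nu\in T(b)$ of $T$ by $\nu^*$. In case (B), replace the level $b$ of $T$ by $b^*$, with the nodes of $P^*$.

Then $T^*$ is a subtree of $T^+$. In case (A), the only omitted level is the marker, which is neutral by Lemma \ref{l:basic}(3) and (2). In case (B), the omitted levels are $b$ and possibly the marker, which are neutral by $(*)$. Moreover $T^*$ has the type of $T$. The correspondence between them takes $P$ to $P^*$. It fixes $P'$, because $P'$ does not contain the chosen feature.

By invariance, $(\tau,P^*)$ is related to $(\tau',P')$, and hence to $(\tau,P)$. By Lemma \ref{l:twin} and invariance again, \emph{every} object with label $\tau$ is related to each of its twins for this feature.

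Now let $(\tau,Q)$ and $(\tau,Q')$ be objects of some tree, with $Q^-=Q'^-$. They have the same preceding level $a$ and the same upper nodes. Suppose that a marker is needed. The two nodes corresponding to $\nu$ agree below $a$, where they restrict to corresponding nodes of $Q^-$. They also agree at $a$, where their value is fixed by the type. Place the marker immediately above $a$. In case (B), place $b^*$ above the removable levels of both $Q$ and $Q'$. The upper nodes have the same values at these two levels, again by the type.

With these choices the construction gives the same tree and the same twin for $Q$ as for $Q'$. Both objects are related to this twin, and so to each other.
\end{proof}

\subsection{Proof of Theorem \ref{t:inv}}

Let $E$ be an invariant relation. For each label $\tau$, choose a subtree $R_\tau$ of $T_\tau$ that is minimal with the following property: in every tree, $R_\tau(S)=R_\tau(S')$ implies $(\tau,S)\,E\,(\tau,S')$. Such a subtree exists, since $T_\tau$ itself has the property.

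We define a relation $E'$ on objects $(\tau,P)$ for the new family of trees $[R_\tau]$. A \emph{completion} of such an object in $T$ is an object $(\tau,S)$, in a tree having $T$ as a subtree, such that $R_\tau(S)=P$. By Lemma \ref{l:amal}, any finitely many objects of $T$ have completions in a common tree. Say that two objects are $E'$-related if they have $E$-related completions.

This does not depend on the completions chosen. Indeed, two choices can be amalgamated over $T$ by Lemma \ref{l:amal}, and two completions of the same object are $E$-related by the choice of $R_\tau$. It follows that $E'$ is an equivalence relation in each tree. It is invariant, because a completion for $T$ is also a completion for any subtree of $T$ containing the object. By definition,
\[ (\tau,S)\,E\,(\tau',S')\quad\text{iff}\quad (\tau,R_\tau(S))\,E'\,(\tau',R_{\tau'}(S')). \]

Suppose that $(\tau,P)\,E'\,(\tau',P')$ with $P\neq P'$. Apply Lemma \ref{l:key} to $E'$. For one of the two labels, say $\tau$, it gives a proper subtree $R_\tau^-$ of $R_\tau$ such that $R_\tau^-(S)=R_\tau^-(S')$ implies $(\tau,S)\,E\,(\tau,S')$. By Lemma \ref{l:sub}(2), $R_\tau^-$ is a subtree of $T_\tau$. This contradicts the minimality of $R_\tau$.

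So $E'$-related objects have the same underlying subtree $P$. By invariance, whether $(\tau,P)\,E'\,(\tau',P)$ holds can be decided in $[P]$, and so depends only on $\tau$ and $\tau'$. Put $\tau\approx\tau'$ if $R_\tau$ and $R_{\tau'}$ have the same type and this relation holds. Then $\approx$ is an equivalence relation, and $(\tau,S)\,E\,(\tau',S')$ iff $\tau\approx\tau'$ and $R_\tau(S)=R_{\tau'}(S')$. \qed

\end{document}
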